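\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Abs}[1]{\left|#1\right|}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\ft}[1]{\widehat{#1}}
\newcommand{\Qed}{\hfill$\Box$\par\medskip}

\newcounter{mysec}
\newcommand{\mysection}[1]{\vskip 0.25in
  \refstepcounter{mysec}\noindent{\large\bf \S\themysec.\ #1}\par\nopagebreak\smallskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{center}
{\Large\bf The Steinhaus tiling problem and multiplication by 17}\\
\ \\
\small Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A measurable subset of $\RR^d$, $d\ge3$, cannot meet almost every congruent copy of $\ZZ^d$ in precisely one point. We prove this known theorem in a few lines, for all $d\ge3$ at once: after a suitable stretching, almost every translate of such a set would contain $17\sqrt{17}$ lattice points.
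\end{abstract}

\mysection{The measurable Steinhaus problem}

In the 1950s Steinhaus asked for a planar set that covers a single point of $\ZZ^2$ in each of its positions. Jackson and Mauldin \cite{JM} constructed one, but it is not known whether such a set can be measurable (see \cite{KPf} for a recent account).

Our subject is the measurable problem in higher dimension. For a Lebesgue measurable set $E\subseteq\RR^d$ and a matrix $A\in GL(d,\RR)$ consider the counting function
$$
N_A(x)=\#\big((AE+x)\cap\ZZ^d\big)=\sum_{n\in\ZZ^d}\one_{AE}(n-x).
$$
We call $E$ a {\em Steinhaus set} if
\begin{equation}\label{steinhaus}
N_S(x)=1\quad\mbox{for almost every }x
\end{equation}
holds for a dense set of rotations $S\in SO(d)$. The usual definition asks for this for almost every isometry, and so implies ours. We do not assume that $E$ is bounded.

That Steinhaus sets do not exist for $d\ge3$ was first proved in the paper \cite{KW} of Kolountzakis and Wolff, as a consequence of a continuity theorem for tiling functions. Kolountzakis and Papadimitrakis \cite{KP} found a much simpler proof (see also \cite[Theorem 2.10]{K}). They observed that it is enough to find a lattice of non-integral volume in which every vector has the length of some vector of $\ZZ^d$. For $d\ge4$ they obtained one from Lagrange's four-square theorem. For $d=3$ they showed that all values of $2x^2+11y^2+6z^2$ are sums of three squares, using Legendre's three-square theorem, a minimal counterexample and congruence calculations in three cases. Their method was extended to other lattices by Mauldin and Yingst \cite{MY} and by Chan and Mauldin \cite{CM}. Goldstein has a very short argument for $d\ge4$ (see \cite[\S1]{GM}), which does not apply to $d=3$.

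We keep the idea of \cite{KP} that a lattice of non-integral volume gives a contradiction. What is new, as far as we know, is that no special quadratic form has to be found or analyzed: a dilate of $\ZZ^3$ itself will do. The descent, the case analysis and the separate construction for $d\ge4$ all disappear. We quote only the uniqueness theorem for Fourier series and Legendre's theorem, on which both earlier proofs also rely.

The complete proof is in \S\ref{s:17} and \S\ref{s:main}. In \S\ref{s:functions}, which is not needed for it, we also shorten the proof of the continuity theorem of \cite{KW}. In \S\ref{s:plane} we say what goes wrong in the plane.

\mysection{The arithmetic observation}\label{s:17}

Legendre's theorem \cite[Chapter IV, Appendix]{Se} states that a positive integer $4^aM$, where $4\nmid M$, is a sum of three integer squares if and only if $M\not\equiv7\pmod 8$. Since $17M\equiv M\pmod 8$, multiplication by $17$ does not affect this criterion. This proves the following (the case of $0$ being trivial).

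\begin{lemma}\label{lm:17}
If $k$ is a sum of three integer squares, then so is $17k$.
\end{lemma}

Any positive integer congruent to $1$ mod $8$ has this property. We take $17$ because it is the first one that is not a square.

\mysection{Dimension $d\ge3$}\label{s:main}

\begin{theorem}\label{th:main}
If $d\ge3$, no measurable subset of $\RR^d$ is a Steinhaus set.
\end{theorem}

\noindent{\bf Proof.}
Let $E$ be a Steinhaus set. Integrating \eqref{steinhaus} over the unit cube gives $\Abs{E}=1$. Hence each $N_A$ is a $\ZZ^d$-periodic function, integrable on the unit cube. Writing $\ft f(\xi)=\int f(y)e^{-2\pi i\inner{\xi}{y}}\,dy$ and integrating term by term, we find its Fourier coefficients: for $m\in\ZZ^d$,
\begin{equation}\label{coeff}
\int_{[0,1)^d}N_A(x)\,e^{2\pi i\inner{m}{x}}\,dx
=\int_{AE}e^{-2\pi i\inner{m}{y}}\,dy
=\Abs{\det A}\,\ft{\one_E}(A^\top m).
\end{equation}

First take for $A$ the rotations $S$ that satisfy \eqref{steinhaus}. For $m\ne0$ we get $\ft{\one_E}(S^\top m)=0$. The points $S^\top m$ are dense in the sphere of radius $\Abs m$ and $\ft{\one_E}$ is continuous, so
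\begin{equation}\label{zeros}
\ft{\one_E}(\xi)=0\quad\mbox{if $\xi\ne0$ and $\Abs{\xi}^2$ is a sum of $d$ integer squares.}
\end{equation}

Now take for $A$ the matrix $D={\rm diag}(\sqrt{17},\sqrt{17},\sqrt{17},1,\ldots,1)$. By Lemma \ref{lm:17},
$$
\Abs{Dm}^2=17(m_1^2+m_2^2+m_3^2)+m_4^2+\cdots+m_d^2
$$
is a sum of $d$ integer squares for every $m\in\ZZ^d$. By \eqref{coeff} and \eqref{zeros} all Fourier coefficients of $N_D$ with $m\neq0$ vanish. Therefore, for almost every $x$,
$$
N_D(x)=\det D\cdot\Abs{E}=17\sqrt{17}.
$$
This is absurd, since $N_D(x)$ is the number of points in a set.
\Qed

\mysection{Steinhaus functions}\label{s:functions}

A function $f\in L^1(\RR^d)$ is a {\em Steinhaus function} if $\sum_{n\in\ZZ^d}f(x-Sn)=1$ almost everywhere, for a dense set of rotations $S$. The next theorem implies Theorem \ref{th:main} once more, since a continuous function on $\RR^d$ with values in $\{0,1\}$ is constant.

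\begin{theorem}\label{th:cont}
{\rm(Wolff, in \cite{KW})}
For $d\ge3$ every Steinhaus function agrees almost everywhere with a continuous function.
\end{theorem}

As in \cite{KW} (see also \cite{Kov}), we use Poisson summation over spheres whose squared radii form an arithmetic progression. We avoid estimating oscillatory integrals by working with Gaussians, for which the integrals are explicit. The bound on $G_z$ below is the familiar dispersive bound for the Schr\"odinger kernel.

\medskip
\noindent{\bf Proof.}
The argument for \eqref{zeros} applies equally to $f$. By Legendre's theorem, then, $\ft f(\xi)=0$ whenever $\Abs{\xi}^2\in4\ZZ+2$.

For $z\ne0$ with ${\rm Re}\,z\ge0$ let $G_z(x)=z^{-d/2}e^{-\pi\Abs{x}^2/z}$, with the principal branch of the power. Then $\Abs{G_z}\le\Abs{z}^{-d/2}$, and $\ft{G_z}(\xi)=e^{-\pi z\Abs{\xi}^2}$ if ${\rm Re}\,z>0$. Fix $x\in\RR^d$ and $\epsilon>0$. Put $h(s)=0$ for $s\le0$ and
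$$
h(s)=\tfrac12\,s^{d/2-1}e^{-\pi\epsilon s}\int_{\Abs{u}=1}\ft f(\sqrt s\,u)\,e^{2\pi i\sqrt s\inner{u}{x}}\,d\sigma(u)\qquad(s>0),
$$
where $\sigma$ is surface measure. The function $h$ is continuous (as $d\ge3$), decays exponentially and vanishes on $4\ZZ+2$. Polar coordinates and Fourier inversion give
$$
\ft h(t)=\int_{\RR^d}\ft f(\xi)\,e^{-\pi(\epsilon+2it)\Abs{\xi}^2}e^{2\pi i\inner{\xi}{x}}\,d\xi=(f*G_{\epsilon+2it})(x).
$$
Thus both $h(t)$ and $\ft h(t)$ are $O((1+\Abs t)^{-3/2})$, which suffices for the Poisson summation formula \cite[Chapter VII, \S2]{SW}:
$$
0=4\sum_{k\in\ZZ}h(4k+2)=\sum_{\nu\in\ZZ}(-1)^\nu\,\ft h(\nu/4)=\sum_{\nu\in\ZZ}(-1)^\nu(f*G_{\epsilon+i\nu/2})(x).
$$
Let $\epsilon\to0$. The term $\nu=0$ tends to $f$ in $L^1$. Since $\sum_{\nu\ne0}\Abs{\nu}^{-d/2}<\infty$, dominated convergence shows that the sum of the other terms tends to $(f*K)(x)$ for every $x$, where
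$$
K=\sum_{\nu\ne0}(-1)^\nu G_{i\nu/2}
$$
is bounded. So $f=-f*K$ almost everywhere, and the convolution of an integrable function with a bounded one is continuous.
\Qed

\mysection{Dimension $d=2$}\label{s:plane}

Sums of two squares are also preserved under multiplication by $17=4^2+1^2$. In the plane, however, dilation by $\sqrt{17}$ has the integral determinant $17$, and no contradiction arises. The proof in \S\ref{s:main} works because an odd number of coordinates is stretched. No other linear map can take the place of $D$ when $d=2$, as is shown in \cite[\S5]{KP}.

\end{document}
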